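\documentclass[11pt, a4paper]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\Sy{\mathfrak{S}}
\newcommand\A{\mathfrak{A}}
\newcommand\HH{\mathrm{H}}

\begin{document}
\title[A short proof for the symmetric sextic threefold]{A short proof that the symmetric sextic Fano threefold is not rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $X$ be the complex threefold cut out in $\PP^6$ by the first three power sums:
\[x_0^k+x_1^k+\ldots+x_6^k=0\qquad (k=1,2,3)\ .\]
This is the symmetric sextic Fano threefold, a smooth complete intersection of type $(2,3)$ in $\PP^5$ on which $\Sy_7$ acts by permuting the coordinates. Beauville \cite{B2} proved that its intermediate Jacobian $JX$ is not a product of Jacobians of curves, so that $X$ is not rational. We give a shorter proof, based on counting the fixed points of a $7$-cycle.

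Threefolds of type $(2,3)$ have been known to be unirational since Enriques \cite{E}. The non-rationality of the general one is established in \cite{B1} and \cite{IP}. That of every smooth one has recently been announced in \cite{BGKM}, using the much heavier theory of atomic decompositions. The threefold $X$ owes its particular interest to Prokhorov's classification \cite{P} of the finite simple subgroups of $\mathrm{Bir}(\PP^3)$, where it appears together with its action of $\A_7$.

We keep the starting point of \cite{B2}: by the theorems of Torelli and Hurwitz, the symmetry group is too large to act faithfully on a Jacobian of dimension at most $\dim JX=20$. The real work is to exclude products. In \cite{B2} this is done by computing $T_0(JX)$ from the normal and Euler sequences, splitting it into irreducible $\Sy_7$-modules, and appealing to the classification of the subgroups of small index in $\Sy_7$. We need none of these steps. A $7$-cycle has negative trace on $\HH^3(X,\Q)$, so it must preserve some factor and act non-trivially on it. That factor has dimension at least $3$, and since $7\cdot 3>20$ there is no room for $\A_7$ to move it.

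The closest earlier argument is Beauville's treatment of the Klein cubic in \cite[\S 3.3]{B3}, from which we borrow the use of the Lefschetz formula and of the degree of a cyclotomic field (see \cite{Z} for an earlier use of an automorphism of prime order). There the automorphism has order $11$ and there are at most $5$ factors, so all of them are automatically preserved. For $X$ this fails, and \cite{B3} refers back to \cite{B2}. What we add is the choice of one good factor by means of the sign of the trace.

\medskip
\section*{The result}

\begin{thm}[Beauville]
As a principally polarized abelian variety, $JX$ is neither the Jacobian of a curve nor a product of such Jacobians. Hence $X$ is not rational.
\end{thm}

The last assertion comes from the criterion of Clemens and Griffiths \cite[Cor.~3.26]{CG}: the intermediate Jacobian of a smooth projective rational threefold is a product of Jacobians. As explained in \cite{B2}, the theorem and \cite{P} imply that the subgroups of $\mathrm{Bir}(\PP^3)$ isomorphic to $\A_7$ are all conjugate.

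Curves will be smooth, projective and connected, and automorphisms of a polarized abelian variety are required to preserve the origin and the polarization. As in \cite{B2}, we use two classical facts.

\begin{enumerate}
\item[(a)] Every automorphism of a product of non-zero Jacobians $J_1\times\ldots\times J_n$, with the product polarization, permutes the subvarieties $J_i$. This is the uniqueness of the decomposition into indecomposable factors (\cite[Cor.~3.23]{CG}, see also \cite[\S 3.1]{B3}).

\item[(b)] If $C$ is a curve of genus $g\geq 2$, then $\Aut(C)$ is a subgroup of index at most $2$ in $\Aut(JC)$ (Torelli, see \cite[Thm.~12.1]{M}), and its order is at most $84(g-1)$ (Hurwitz).
\end{enumerate}

We also recall the cohomology of a smooth threefold of type $(2,3)$. Let $h$ be the hyperplane class. By the Lefschetz hyperplane theorem and Poincar\'e duality, the classes $1,h,h^2,h^3$ form a basis of the rational cohomology in degrees other than $3$. The total Chern class is
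\[\frac{(1+h)^6}{(1+2h)(1+3h)}=1+h+4h^2-6h^3\ ,\]
and $h^3$ has degree $6$, so $4-b_3=-36$. Thus $JX$ has dimension $20$. The group $\A_7$ acts on $JX$, compatibly with the identification $\HH_1(JX,\Q)=\HH^3(X,\Q)$.

Let $\sigma\in\A_7$ be the $7$-cycle $(x_0:\ldots:x_6)\mapsto(x_1:\ldots:x_6:x_0)$.

\begin{lem}
The trace of $\sigma$ on $\HH^3(X,\Q)$ is $-2$.
\end{lem}

\noindent\emph{Proof} :
The cyclic shift of $\mathbb{C}^7$ has seven distinct eigenvalues. So the fixed points of $\sigma$ in $\PP^6$ are the seven points $(1:\zeta:\ldots:\zeta^6)$ with $\zeta^7=1$, and at none of them does the differential of $\sigma$ have the eigenvalue $1$. For $k=1,2,3$, the sum $\sum_{i=0}^6\zeta^{ik}$ vanishes if and only if $\zeta\neq 1$. Hence $\sigma$ has exactly six fixed points on $X$, each of index $1$. Since $\sigma$ fixes $1,h,h^2,h^3$, the Lefschetz fixed point formula reads $6=4-\Tr\bigl(\sigma\,|\,\HH^3(X,\Q)\bigr)$.\qed

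\bigskip
\noindent\emph{Proof of the theorem} :
Suppose that $JX=J_1\times\ldots\times J_n$, where $n\geq 1$ and the $J_i$ are non-zero Jacobians. By (a), $\A_7$ permutes the $J_i$, hence the summands of
\[\HH^3(X,\Q)=\HH_1(J_1,\Q)\oplus\ldots\oplus \HH_1(J_n,\Q)\ .\]
Only the summands preserved by $\sigma$ contribute to its trace. By the lemma, there is therefore a factor $JC$, preserved by $\sigma$, such that $\sigma$ has negative trace on $\HH_1(JC,\Q)$. In particular $\sigma$ is not the identity on this space, so its characteristic polynomial there is divisible by the irreducible polynomial $1+t+\ldots+t^6$. The genus $g$ of $C$ thus satisfies $3\leq g\leq 20$.

Since $\dim JX=20$, at most six of the $J_i$ have dimension $\geq 3$. The group $\A_7$ is simple of order $2520>6!$, so it permutes these factors trivially. It therefore acts on $JC$, and this action is faithful because $\A_7$ is simple and $\sigma$ acts non-trivially. As $\A_7$ has no subgroup of index $2$, (b) gives $\A_7\subset\Aut(C)$, and then
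\[2520\leq 84(g-1)\leq 84\cdot 19=1596\ ,\]
which is absurd.\qed

\bigskip
\begin{rem}
The proof gives a purely numerical criterion. Let $V$ be a smooth Fano threefold with $b_2=1$, let $d=\dim JV$, and let $G\subset\Aut(V)$ be a finite non-abelian simple group. Suppose that some element of $G$ of prime order $p\geq 5$ has a finite number $f>4$ of fixed points, and that
\[d<\tfrac12\,p(p-1)\qquad\hbox{and}\qquad \#G>84(d-1)\ .\]
Then $JV$ is not a product of Jacobians. Indeed the trace $4-f$ is negative, so in such a product our element would preserve, and act non-trivially on, a factor of dimension $\geq\frac12(p-1)$. There are fewer than $p$ factors that large, so the simple group $G$ would preserve this one and act faithfully on it, contrary to (b). For $X$ we have $(p,f,d)=(7,6,20)$. For the Klein cubic, with $G=\mathrm{PSL}_2(\mathbb{F}_{11})$, we have $(p,f,d)=(11,5,5)$ by \cite[\S 3.3]{B3}.
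\end{rem}

\end{document}
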